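\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\DCF}{DCF}
\DeclareMathOperator{\Th}{Th}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bk}{\bm k}
\newcommand{\bl}{\bm l}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\times}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\elem}{\preccurlyeq}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\newtheorem*{introake}{Theorem~\ref{ake}}
\newtheorem*{introelem}{Theorem~\ref{akeelem}}
\newtheorem*{introcomp}{Theorem~\ref{companion}}
\theoremstyle{definition}
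\newtheorem*{defn}{Definition}
\newtheorem*{ass}{Assumption}
\numberwithin{equation}{section}

\title{Differential-henselian fields of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Ax--Kochen--Ershov theorems of Scanlon and Hakobyan for monotone valued differential fields from equicharacteristic $0$ to mixed characteristic with finite ramification.
The residue fields involved are never perfect, and the main algebraic step is to show that a linearly surjective derivation has only one lift to the Cohen ring, up to isomorphism.
We deduce that monotone valued differential fields of residue characteristic $p$ and ramification $e$ have a model companion, which is decidable, has NIP, and is complete exactly when $p\nmid e$.
\end{abstract}

\maketitle

\section{Introduction}

A valued differential field is \emph{monotone} if $v(a')\ges v(a)$ for all its elements $a$.
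Scanlon \cite{scanlon} proved that in equicharacteristic $0$, the theory of a monotone differential-henselian field with many constants is determined by the theories of its differential residue field and its value group, and he obtained from this a model completion; see also \cite[Chapter~8]{adh}.
Hakobyan \cite{hakobyan} removed the assumption of many constants by also recording logarithmic derivatives.
Many natural monotone fields have mixed characteristic, however.
The fields over which $p$-adic differential equations are studied, starting with $\Q_p(x)$ with the Gauss valuation and $d/dx$, are of this kind.
This paper solves the problem of extending these theorems to mixed characteristic, for finite ramification.

For valued difference fields, the corresponding extension rests on the functoriality of Witt vectors over a perfect residue field \cite{frobenius,bms,azgin}.
The closest earlier work is Scanlon's \cite{frobenius}, which allows positive residue characteristic for a general class of operators.
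In that generality it reduces to leading terms of all orders, so the action of the operator on every ring $\cO/p^n\cO$ remains part of the data.
For a derivation, Witt vectors cannot remove these data, because a perfect field of characteristic $p$ has no nonzero derivation.
One must use Cohen rings, which are not functorial, and a derivation of the residue field has many lifts to the Cohen ring.
We show that differential-henselianity makes the choice of lift irrelevant.
Below, all valued differential fields are monotone, and $\rv K$ is the structure of leading terms of order zero, equipped with the logarithmic derivative.

\begin{introake}
Let $K_1$ and $K_2$ be unramified differential-henselian fields of mixed characteristic $(0,p)$.
Then $K_1\equiv K_2$ if and only if $(\rv K_1,\rv p)\equiv(\rv K_2,\rv p)$.
If both have many constants, then $K_1\equiv K_2$ if and only if their differential residue fields are elementarily equivalent and their value groups are elementarily equivalent.
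\end{introake}

For elementary extensions, any finite ramification is allowed.

\begin{introelem}
Let $K\subseteq L$ be finitely ramified differential-henselian fields.
Then $K\elem L$ if and only if $\rv K\elem\rv L$.
If both have many constants, then $K\elem L$ if and only if the extensions of differential residue fields and of value groups are elementary.
\end{introelem}

For valued fields without a derivation and with possibly imperfect residue field, the corresponding results are due to Anscombe and Jahnke \cite{aj} and to Anscombe, Dittmann, and Jahnke \cite{adj}.
Combining the theorems above with Wood's theory $\DCF_p$ of differentially closed fields of characteristic $p$, we obtain a $p$-adic counterpart of Scanlon's model completion.

\begin{introcomp}
For each prime $p$ and each $e\ges1$, the theory of monotone valued differential fields of mixed characteristic $(0,p)$ and ramification $e$ has a model companion.
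Its models are the differential-henselian ones with many constants, differentially closed residue field, and value group a $\Z$-group.
It is decidable, and it is complete if and only if $p\nmid e$.
\end{introcomp}

To our knowledge, these are the first decidable theories of valued differential fields whose derivation induces a nonzero derivation on a residue field of positive characteristic.
We also show that they have NIP (Theorem~\ref{nip}), and we prove an analogue of Greenberg's approximation theorem for systems of algebraic differential equations (Corollary~\ref{greenberg}).
We do not treat infinite ramification or equicharacteristic $p$.

\subsection{Basic definitions and notation}
We fix a prime $p$.
By a \emph{valued differential field} we mean a field $K$ of characteristic $0$ with a derivation $\partial\colon a\mapsto a'$ and a surjective valuation $v\colon K^\x\to\Gamma$ for which it is monotone.
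We write $\cO$, $\fm$, and $\bk$ for its valuation ring, maximal ideal, and residue field, adding subscripts when several fields are in play, and $\bar a$ for the residue of $a\in\cO$.
Monotonicity says that $a^\dagger\coloneqq a'/a$ lies in $\cO$ for all $a\in K^\x$.
It implies that every ideal of $\cO$ is closed under $\partial$, so $\bk$ is a differential field.
We use the language of differential rings with a predicate for $\cO$, and $\elem$ always means elementary substructure.

We say that $K$ has \emph{many constants} if each element of $\Gamma$ is $v(c)$ for some $c$ with $c'=0$.
A differential field $\bk$, of any characteristic, is \emph{linearly surjective} if each nonzero operator $a_0+a_1\partial+\dots+a_r\partial^r\in\bk[\partial]$ maps $\bk$ onto $\bk$.
For a differential polynomial $P\in K\{Y\}$, let $P_d$ be its homogeneous part of degree $d$ and $v(P)$ the least valuation of its coefficients.
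Following \cite[Chapter~7]{adh}, but in any residue characteristic, we call $K$ \emph{differential-henselian} (\emph{d-henselian}) if:
\begin{enumerate}
\item[(DH1)] $\bk$ is linearly surjective;
\item[(DH2)] each $P\in\cO\{Y\}$ with $v(P_0)>0$ and $v(P_1)=0$ has a zero in $\fm$.
\end{enumerate}
Such a field is henselian.
Applying (DH2) to $Y'-c(1+Y)$ for $c\in\fm$ also gives
\begin{equation}\label{logder}
(1+\fm)^\dagger\ =\ \fm.
\end{equation}

We say that $K$ has \emph{ramification $e$} if $\bk$ has characteristic $p$, the group $\Gamma$ has a least positive element $1$, and $v(p)=e\cdot 1$.
Then $K$ is \emph{finitely ramified}, $\Z$ is a convex subgroup of $\Gamma$, and an element of valuation $1$ is a \emph{uniformizer}.
If $e=1$, then $K$ is \emph{unramified}.
We call $K$ \emph{discrete} if it is finitely ramified and $\Gamma=\Z$.

Let $\rv\colon K^\x\to\RV\coloneqq K^\x/(1+\fm)$ be the quotient map.
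The residue of $a^\dagger$ depends only on $\rv a$, which gives a homomorphism $\dagger\colon\RV\to(\bk,+)$.
The \emph{leading term structure} $\rv K$ consists of the group $\RV$, the differential field $\bk$, and the ordered group $\Gamma$, with the maps $\bk^\x\hookrightarrow\RV$, $v\colon\RV\to\Gamma$, and $\dagger$.
We regard these as additional sorts interpreted in $K$.

\subsection{Outline}
After the preliminaries in \S\ref{sec:prelim}, we derive the main results in \S\ref{sec:main} from Propositions~\ref{lift} and~\ref{equiv}.

Proposition~\ref{lift}, proved in \S\ref{sec:lift}, lifts differential embeddings of residue fields to complete fields.
We build the lift modulo successive powers of the maximal ideal.
At each step, the failure to commute with the derivations is corrected by solving a linear differential system, usually in infinitely many unknowns.
Related lifting results in residue characteristic $0$ are \cite[Proposition~7.1.3]{adh} and \cite[Theorem~3.1]{lsm}.

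Proposition~\ref{equiv}, proved in \S\ref{sec:equiv}, says that isomorphisms of leading term structures are elementary.
Its equicharacteristic $0$ case is a variant of results in \cite{scanlon,adh,hakobyan}, and we follow their arguments to get the form we need.
We reduce to that case by coarsening, the classical method of Ax, Kochen, and Ershov that is also used in \cite{frobenius,azgin,aj,adj}.
The new steps are to lift the given isomorphism to the residue field of the coarsening, and then to its leading terms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equicharacteristic zero}

\begin{fact}[{\cite[6.9.5, 7.0.2, 7.4.3, 7.4.5]{adh}}]\label{sph}
Let $F$ be a valued differential field whose residue field is linearly surjective of characteristic $0$.
Then $F$ has a spherically complete immediate extension $F^\bullet$.
It is d-henselian and unique up to isomorphism over $F$.
If $\Gamma_F\neq\{0\}$, then $F^\bullet$ embeds over $F$ into each $|\Gamma_F|^+$-saturated d-henselian extension of $F$.
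\end{fact}

\begin{fact}[{\cite{scanlon}, \cite[Chapter~8]{adh}}]\label{scanlonake}
Two d-henselian fields of residue characteristic $0$ with many constants are elementarily equivalent if their differential residue fields are and their value groups are.
\end{fact}

\subsection{Discrete fields}

\begin{lem}\label{complete}
Let $K$ be discrete.
\begin{enumerate}
\item If $K$ is complete and $\bk$ is linearly surjective, then $K$ is d-henselian.
\item If $K$ is d-henselian, then the differential field $K$ is linearly surjective.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $\pi$ be a uniformizer and $P$ as in (DH2), with $P_1=\sum_i a_iY^{(i)}$.
Suppose that $y\in\fm$ and $P(y)\in\fm^n$ with $n\ges1$, as holds for $y=0$ and $n=1$.
All derivatives of $y$ lie in $\fm$, so for $z\in\cO$,
\[
P(y+\pi^nz)\ \equiv\ P(y)+\pi^n\sum_i a_i(\partial+n\pi^\dagger)^iz \pmod{\fm^{n+1}}.
\]
The operator on the right has nonzero reduction in $\bk[\partial]$, so some $z$ gives $P(y+\pi^nz)\in\fm^{n+1}$.
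These approximations converge to a zero of $P$ in $\fm$.

For (2), let $A\in K[\partial]$ be nonzero and $b\in K$.
Scale the equation $A(y)=b$ so that the coefficients of $A$ have least valuation $0$, and take $n$ with $p^nb\in\fm$.
By (DH2) there is $y$ with $A(y)=p^nb$, and then $A(y/p^n)=b$.
\end{proof}

We use formal smoothness in the following form.

\begin{fact}[{\cite[Theorems~26.9 and 28.10]{matsumura}}]\label{smooth}
Let $A\subseteq B$ be discrete valuation rings with a common uniformizer $\pi$ and separable residue field extension.
Let $S$ be an $A$-algebra in which $\pi$ is nilpotent, and $N$ an ideal of $S$ with $N^2=0$.
Then each $A$-algebra homomorphism $B\to S/N$ lifts to an $A$-algebra homomorphism $B\to S$.
\end{fact}

\begin{lem}\label{cohenexists}
Each differential field $\bk$ of characteristic $p$ is the differential residue field of a complete discrete unramified valued differential field.
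\end{lem}
\begin{proof}
Let $\Lambda$ be a Cohen ring of $\bk$, that is, a complete discrete valuation ring of characteristic $0$ with $\Lambda/p\Lambda=\bk$ \cite[\S29]{matsumura}.
The derivation of $\bk$ gives a derivation $\partial_1\colon\Lambda\to\Lambda/p\Lambda$.
Given a derivation $\partial_n\colon\Lambda\to\Lambda/p^n\Lambda$, let $S\coloneqq(\Lambda/p^{n+1}\Lambda)[\varepsilon]$ with $\varepsilon^2=0$.
By Fact~\ref{smooth} with $A=\Z_{(p)}$, the homomorphism $a\mapsto a+\varepsilon\partial_n(a)$ into $S/\varepsilon p^nS$ lifts to $S$.
This lifts $\partial_n$ to a derivation $\partial_{n+1}$.
The limit is a derivation of $\Lambda$, and its extension to the fraction field is monotone because $p'=0$.
\end{proof}

\subsection{Coarsening}

\begin{ass}
In this subsection, $K$ has ramification $e$.
\end{ass}

Let $\dot v\colon K^\x\to\Gamma/\Z$ be the coarsening of $v$ by $\Z$.
Its valuation ring is $\dot\cO=\cO[1/p]$, with maximal ideal $\dot\fm=\bigcap_np^n\cO$, and $(K,\dot v)$ is a valued differential field of residue characteristic $0$.
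Its residue field $\dot K$, the \emph{core} of $K$, is a discrete valued differential field with valuation ring $\cO/\dot\fm$ and residue field $\bk$.
If $K$ is $\aleph_1$-saturated, then $\dot K$ is complete.

If $K$ is henselian and $q>e$ is a prime different from $p$, then we have Julia Robinson's formula
\begin{equation}\label{robinson}
\cO\ =\ \{a\in K: 1+pa^q\text{ is a $q$th power}\}.
\end{equation}
Indeed, one inclusion is Hensel's Lemma, and if $v(a)<0$, then $v(1+pa^q)=e+qv(a)\notin q\Gamma$.

\begin{lem}\label{coarsen}
$K$ is d-henselian if and only if $(K,\dot v)$ and $\dot K$ are both d-henselian.
\end{lem}
\begin{proof}
Suppose that $K$ is d-henselian.
Lifting differential polynomials and reducing their zeros shows that $\dot K$ is d-henselian, so $(K,\dot v)$ satisfies (DH1) by Lemma~\ref{complete}(2).
Let $P\in\dot\cO\{Y\}$ with $\dot v(P_0)>0$ and $\dot v(P_1)=0$; we need a zero in $\dot\fm$.
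We may assume that $P_0\neq0$ and, multiplying by a unit of $\dot\cO$, that $v(P_1)=0$.
Set $g\coloneqq P_0/p\in\dot\fm$ and $Q(Y)\coloneqq g^{-1}P(gY)$, so $Q_0=p$.
By monotonicity, $g^{-1}(gY)^{(i)}$ is $Y^{(i)}$ plus an $\cO$-linear combination of lower derivatives of $Y$.
Considering the highest derivative with a unit coefficient in $P_1$ gives $v(Q_1)=0$, while $Q_d\in g^{d-1}\dot\cO\{Y\}\subseteq\cO\{Y\}$ for $d\ges2$.
So $Q$ has a zero $z\in\fm$, and $gz\in\dot\fm$ is a zero of $P$.

Conversely, let $P$ be as in (DH2) for $K$.
Since $\dot K$ is d-henselian, there is $y\in\fm$ with $P(y)\in\dot\fm$.
The linear part of $P(y+Y)$ is congruent to $P_1$ modulo $\fm$, so (DH2) for $\dot v$ gives $z\in\dot\fm$ with $P(y+z)=0$.
\end{proof}

For a discrete valued differential field $E$ and an ordered abelian group $G$, we give the Hahn field $E((t^G))$ the coefficientwise derivation and the composite of the $t$-adic valuation with that of $E$.
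It is monotone, with core $E$ and lexicographically ordered value group $G\x\Z$.
If $E$ has many constants, then so does $E((t^G))$.
If $E$ is d-henselian, then so is $E((t^G))$, by Fact~\ref{sph} and Lemmas~\ref{complete}(2) and~\ref{coarsen}.

\subsection{Lifting homomorphisms of abelian groups}
An abelian group is \emph{pure-injective} if it is a direct summand of each abelian group containing it as a pure subgroup.
Groups of finite exponent are pure-injective \cite[\S27]{fuchs}, and so are $\aleph_1$-saturated groups \cite[Corollary~3.3.37]{adh}.

\begin{lem}\label{groups}
Let $H\to Q$ be a surjective homomorphism of abelian groups with pure-injective kernel $V$.
Let $\varphi\colon G\to Q$ be a homomorphism of abelian groups, and $S\subseteq G$ a subgroup with $G/S$ torsion-free.
Then each lift $S\to H$ of $\varphi|_S$ extends to a lift $G\to H$ of $\varphi$.
\end{lem}
\begin{proof}
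Let $G_1\coloneqq G\x_QH$ and let $S_1\subseteq G_1$ be the graph of the given lift.
The kernel of the surjection $G_1/S_1\to G/S$ is isomorphic to $V$.
It is pure because $G/S$ is torsion-free, so it has a complement.
The preimage of this complement in $G_1$ is the graph of the desired lift.
\end{proof}

\section{Main results}\label{sec:main}

In this section we assume the next two propositions, whose proofs occupy \S\ref{sec:lift} and \S\ref{sec:equiv}.

\begin{defn}
A valued differential subfield $F$ of a finitely ramified $K$ is \emph{admissible} in $K$ if it contains a uniformizer of $K$, the extension $\bk/\bk_F$ is separable, and $\Gamma/\Gamma_F$ is torsion-free.
\end{defn}

For example, $\Q$ is admissible in every unramified field.
If $F$ is admissible in $K$, then it is admissible in each elementary extension of $K$.

\begin{prop}\label{lift}
Let $K$ and $L$ be discrete, with a common valued differential subfield $F$ that is admissible in $K$.
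Suppose that $L$ is complete and $\bk_L$ is linearly surjective.
Then each differential embedding $\bk_K\to\bk_L$ over $\bk_F$ is induced by a valued differential field embedding $K\to L$ over $F$.
\end{prop}

\begin{prop}\label{equiv}
Let $K_1$ and $K_2$ be d-henselian, with a common valued differential subfield $F$, and let $h\colon\rv K_1\to\rv K_2$ be an isomorphism over $\rv F$.
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the residue characteristic is $0$;
\item[(b)] $K_1$ and $K_2$ are finitely ramified and $F$ is admissible in both.
\end{enumerate}
Then $\operatorname{id}_F\cup\,h$ is a partial elementary map from $K_1$ to $K_2$.
\end{prop}

\subsection{The structure of complete fields}
Let $\bk$ be linearly surjective of characteristic $p$.
Fix a field $E(\bk)$ as in Lemma~\ref{cohenexists}, with valuation ring $\Lambda$.
Call $f\in\Lambda[X]$ a \emph{constant Eisenstein polynomial} if it is an Eisenstein polynomial whose coefficients have derivative $0$.
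For such an $f$ of degree $e$, set $E(\bk,f)\coloneqq E(\bk)[X]/(f)$ with $X'=0$.
This is a complete discrete valued differential field of ramification $e$, with valuation ring $\Lambda[X]/(f)$, residue field $\bk$, and many constants.
It is d-henselian by Lemma~\ref{complete}.

\begin{thm}\label{cohen}
Let $K$ be complete and discrete of ramification $e$, with $\bk$ linearly surjective.
\begin{enumerate}
\item If $e=1$, then there is an isomorphism $E(\bk)\to K$ inducing the identity on $\bk$.
\item If $K$ has many constants, then $K\cong E(\bk,f)$ for a constant Eisenstein polynomial $f$ of degree~$e$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{lift} with $F=\Q$, we may regard $E(\bk)$ as a valued differential subfield of $K$ with residue field $\bk$.
Let $\pi$ be a uniformizer of $K$.
By completeness, $1,\pi,\dots,\pi^{e-1}$ is a basis of $\cO$ over $\Lambda$, and the minimum polynomial $f=X^e+\sum_{i<e}c_iX^i$ of $\pi$ is Eisenstein.
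This proves (1).
For (2), choose $\pi$ with $\pi'=0$.
Differentiating $f(\pi)=0$ gives $\sum_{i<e}c_i'\pi^i=0$, so each $c_i'=0$.
\end{proof}

Some hypothesis on $\bk$ is needed here: the zero derivation of $\mathbb F_p(x)$ has the nonisomorphic lifts $0$ and $p\,d/dx$.

\subsection{Ax--Kochen--Ershov principles}

\begin{prop}\label{overbase}
Let $K_1$ and $K_2$ be finitely ramified and d-henselian, and let $F$ be admissible in both.
\begin{enumerate}
\item If $\rv K_1\equiv_{\rv F}\rv K_2$, then $K_1\equiv_FK_2$.
\item Suppose that $K_1$ and $K_2$ have many constants.
If $\alpha_i$ and $\gamma_i$ are tuples from $\bk_i$ and $\Gamma_i$ with $(\bk_1,\alpha_1)\equiv_{\bk_F}(\bk_2,\alpha_2)$ and $(\Gamma_1,\gamma_1)\equiv_{\Gamma_F}(\Gamma_2,\gamma_2)$, then
$(K_1,\alpha_1,\gamma_1)\equiv_F(K_2,\alpha_2,\gamma_2)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), the Keisler--Shelah Theorem gives ultrapowers of the $K_i$ whose leading term structures are isomorphic over $\rv F$, and Proposition~\ref{equiv}(b) applies to them.

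For (2), by passing to ultrapowers we arrange that the $K_i$ are $\aleph_1$-saturated and that there are isomorphisms $j\colon(\bk_1,\alpha_1)\to(\bk_2,\alpha_2)$ over $\bk_F$ and $\tau\colon(\Gamma_1,\gamma_1)\to(\Gamma_2,\gamma_2)$ over $\Gamma_F$.
Each element of $\RV_i$ is the product of an element of $\bk_i^\x$ and the leading term of a constant.
Hence we have a surjective homomorphism
\[
(v,\dagger)\colon\ \RV_i\ \longrightarrow\ \Gamma_i\x(\bk_i^\x)^\dagger.
\]
Its kernel is the group of nonzero constants of $\bk_i$, which is $\aleph_1$-saturated and so pure-injective.
Define $\varphi\colon\RV_1\to\Gamma_2\x(\bk_2^\x)^\dagger$ by $\varphi(x)\coloneqq(\tau(vx),j(x^\dagger))$.
The maps $j$ on $\bk_1^\x$ and the identity on $\RV_F$ agree on the intersection $\bk_F^\x$.
Together they lift $\varphi$ on $S\coloneqq\bk_1^\x\RV_F$.
As $\RV_1/S\cong\Gamma_1/\Gamma_F$, Lemma~\ref{groups} extends this to a lift $h\colon\RV_1\to\RV_2$ of $\varphi$.
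It is bijective because $j$ and $\tau$ are.
So $(h,j,\tau)$ is an isomorphism of leading term structures over $\rv F$, and Proposition~\ref{equiv}(b) applies.
\end{proof}

\begin{thm}\label{ake}
Let $K_1$ and $K_2$ be unramified and d-henselian.
Then $K_1\equiv K_2$ if and only if $(\rv K_1,\rv p)\equiv(\rv K_2,\rv p)$.
If both have many constants, then $K_1\equiv K_2$ if and only if $\bk_1\equiv\bk_2$ as differential fields and $\Gamma_1\equiv\Gamma_2$.
\end{thm}
\begin{proof}
The conditions are clearly necessary.
For sufficiency, apply Proposition~\ref{overbase} with $F=\Q$, noting that $\RV_\Q$ is generated by $\mathbb F_p^\x$ and $\rv p$, and that $1$ is definable in $\Gamma_i$.
\end{proof}

\begin{thm}\label{akeelem}
Let $K\subseteq L$ be finitely ramified and d-henselian.
Then $K\elem L$ if and only if $\rv K\elem\rv L$.
If both have many constants, then $K\elem L$ if and only if $\bk_K\elem\bk_L$ as differential fields and $\Gamma_K\elem\Gamma_L$.
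\end{thm}
\begin{proof}
Again the conditions are necessary.
Either of them makes $K$ admissible in $L$, so we can apply Proposition~\ref{overbase} with $F=K_1=K$ and $K_2=L$.
\end{proof}

\begin{cor}\label{pure}
Let $K$ be finitely ramified and d-henselian with many constants.
Each subset of $\bk^m\x\Gamma^n$ definable with parameters in $K$ is a finite union of sets $X\x Z$, with $X$ definable with parameters in the differential field $\bk$ and $Z$ definable with parameters in the ordered group $\Gamma$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{overbase}(2) with $F=K$ and $K_1=K_2$ an elementary extension of $K$.
It shows that the type of $(\alpha,\gamma)$ over $K$ is determined by the differential field type of $\alpha$ over $\bk$ and the ordered group type of $\gamma$ over $\Gamma$.
The result follows by compactness.
\end{proof}

\subsection{The model companion}
The theory of differential fields of characteristic $p$ has a model companion $\DCF_p$, which is complete, recursively axiomatized, and stable \cite{wood,shelah}.
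Its models are separably closed, and they are linearly surjective because they are existentially closed.

Let $T_{p,e}$ be the theory of valued differential fields of ramification $e$.
Let $T^*_{p,e}$ say in addition that $K$ is d-henselian with many constants, that $\bk\models\DCF_p$, and that $\Gamma$ is a $\Z$-group.

\begin{lem}\label{gauss}
Each valued differential field $K$ has an extension with the same value group, many constants, and linearly surjective residue field.
\end{lem}
\begin{proof}
Give $K(y_0,\dots,y_{r-1})$ the Gauss valuation, and extend the derivation by choosing each $y_i'$ in $\cO[y_0,\dots,y_{r-1}]$.
This ring is then closed under $\partial$.
Each nonzero polynomial is a $K^\x$-multiple of one of valuation $0$, so the extension is monotone.

For $a\in K^\x$, the choice $r=1$ and $y_0'=a^\dagger y_0$ produces the constant $a/y_0$ of valuation $v(a)$.
For $a_i,b\in\cO$, the choice $y_i'=y_{i+1}$ for $i<r-1$ and $y_{r-1}'=b-\sum_{i<r}a_iy_i$ produces a solution of $Y^{(r)}+\sum_{i<r}\bar a_iY^{(i)}=\bar b$ in the residue field.
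Now take the union of a suitable chain of such extensions.
\end{proof}

\begin{lem}\label{hahn}
Let $K\models T_{p,e}$ be $\aleph_1$-saturated with many constants and $\bk$ linearly surjective, and set $G\coloneqq\Gamma/\Z$.
Then there are a constant Eisenstein polynomial $f$ of degree $e$ and an extension $L$ of $K$ with $L\equiv E(\bk,f)((t^G))$.
If $K$ is d-henselian, then we can take $L=K$.
\end{lem}
\begin{proof}
The core is complete, so $\dot K\cong E(\bk,f)$ for some $f$ by Theorem~\ref{cohen}, and it is linearly surjective by Lemma~\ref{complete}.
Take an immediate d-henselian extension $(L,\dot v)$ of $(K,\dot v)$, using Fact~\ref{sph}.
If $K$ is d-henselian, then $L=K$ works by Lemma~\ref{coarsen}.
Extend $v$ to $L$ by composing $\dot v$ with the valuation of $\dot K$.
By Fact~\ref{scanlonake}, $L$ and $\dot K((t^G))$ are elementarily equivalent as differential fields.
Their composite valuations are henselian of ramification $e$, so both are defined by \eqref{robinson}.
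\end{proof}

\begin{thm}\label{companion}
The theory $T^*_{p,e}$ is the model companion of $T_{p,e}$.
It is decidable, and it is complete if and only if $p\nmid e$.
\end{thm}
\begin{proof}
If $K\subseteq L$ are models of $T^*_{p,e}$, then $\bk_K\elem\bk_L$ because $\DCF_p$ is model complete.
Also $\Gamma_K\elem\Gamma_L$, since these $\Z$-groups have the same least positive element $v(p)/e$.
So $T^*_{p,e}$ is model complete by Theorem~\ref{akeelem}.

Next, we show that each $K\models T_{p,e}$ satisfies the universal consequences of $T^*_{p,e}$, and hence embeds into a model of it.
By Lemmas~\ref{gauss} and~\ref{hahn}, it is enough to consider $K=E(\bk,f)((t^G))$.
Embed $\bk$ into some $\bl\models\DCF_p$.
Proposition~\ref{lift} with $F=\Q$ lifts this to an embedding $E(\bk)\to E(\bl)$; note that $\bl/\bk$ need not be separable for this.
The image of $f$ is again a constant Eisenstein polynomial.
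Thus $K$ embeds into $E(\bl,f)((t^{\Q G}))$, where $\Q G$ is the divisible hull of $G$, and this field is a model of $T^*_{p,e}$.

The theory $T^*_{p,1}$ is complete by Theorem~\ref{ake} and recursively axiomatized, so it is decidable.
For general $e$, Lemma~\ref{hahn} shows that each model of $T^*_{p,e}$ is elementarily equivalent to some $E(\bk,f)((t^G))$ with $\bk\models\DCF_p$ and $G$ divisible, and so to $E(\bk,f)$ by model completeness.
Conversely, all these fields $E(\bk,f)$ are models.
Using the basis $1,X,\dots,X^{e-1}$, we interpret $E(\bk,f)$ in $E(\bk)$, uniformly in the coefficients of $f$.
So from a sentence $\sigma$ we can compute a formula $\sigma^\sharp$ in these coefficients such that
\[
E(\bk,f)\models\sigma\ \iff\ E(\bk)\models\sigma^\sharp(f).
\]
Then $T^*_{p,e}$ proves $\sigma$ exactly when $T^*_{p,1}$ proves the sentence saying that every constant Eisenstein polynomial of degree $e$ satisfies $\sigma^\sharp$.
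Hence $T^*_{p,e}$ is decidable.

Suppose that $p\nmid e$, and let $\pi$ be a constant uniformizer of $E(\bk,f)$.
Since $\bk$ is separably closed, the constant unit $\pi^e/p$ has an $e$th root $w$ by Hensel's Lemma.
Then $\pi/w$ is a constant uniformizer with $e$th power $p$, so $E(\bk,f)\cong E(\bk,X^e-p)$.
The completeness of $T^*_{p,1}$ now gives that of $T^*_{p,e}$.

Finally, suppose that $p\mid e$, and set $f_1\coloneqq X^e-p$ and $f_2\coloneqq X^e-pX-p$.
If $E(\bk,f_1)\equiv E(\bk,f_2)$, then the complete field $E(\bk,f_1)$ contains $\Q_p$ and zeros $\pi_1$, $\pi_2$ of $f_1$, $f_2$.
The local field $\Q_p(\pi_1,\pi_2)$ has ramification index $e$, so it is unramified over each $\Q_p(\pi_i)$.
Its different over $\Q_p$ is therefore generated both by $e\pi_1^{e-1}$ and by $e\pi_2^{e-1}-p$.
But the first has valuation at least $2e-1>e$, while the second has valuation $e$.
So $T^*_{p,e}$ is not complete.
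\end{proof}

\subsection{Additional results}
To prove NIP we use two further facts.
Let $\rv_n$ be the quotient map $K\to\RV^{(n)}\coloneqq K^\x/(1+p^n\fm)\cup\{0\}$.

\begin{fact}[{\cite{basarab}, \cite[\S4]{flenner}, \cite[Appendix~A]{rideau}}]\label{qe}
Consider a henselian valued field of mixed characteristic $(0,p)$, expanded by any relations on the sorts $\RV^{(n)}$.
Each formula in field variables $x$ is equivalent to a formula on these sorts applied to finitely many terms $\rv_n(P(x))$ with $P\in\Z[x]$.
\end{fact}

\begin{fact}[{\cite[Theorem~2.3]{js}}]\label{transfer}
A complete theory of valued fields, possibly with extra structure, has NIP provided that:
\begin{enumerate}
\item[(SE)] the residue field and value group are stably embedded, with NIP induced structure;
\item[(Im)] if $M$ is a model and $a$ is an element of an elementary extension with $M(a)/M$ immediate, then the type of $a$ over $M$ is implied by instances of NIP formulas.
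\end{enumerate}
\end{fact}

\begin{thm}\label{nip}
Let $K$ be finitely ramified and d-henselian with many constants.
Then $K$ has NIP if and only if the differential field $\bk$ does.
In particular, all models of $T^*_{p,e}$ have NIP.
\end{thm}
\begin{proof}
One direction holds because $\bk$ is interpretable, so suppose that $\bk$ has NIP.
Let $K^\flat$ be the underlying valued field of $K$ expanded by the relations
\[
D_n(x,y)\ :\Longleftrightarrow\ x\neq0,\quad y\in\cO,\quad x^\dagger-y\in p^n\fm \qquad(n\in\N).
\]
By monotonicity, $D_n(x,y)$ depends only on $\rv_n(x)$ and $\rv_n(y)$, so Fact~\ref{qe} applies to $K^\flat$.

We first show that $K^\flat$ has NIP.
The relation $D_0$ defines the derivation of $\bk$, and ordered abelian groups have NIP \cite{gs}.
So (SE) follows from Corollary~\ref{pure}, applied to all models of $\Th(K)$.
Let $M$ and $a$ be as in (Im), and let $b\in M(a)^\x$.
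As the extension is immediate, any inexact approximation to $b$ from $M$ can be improved, raising the valuation of the error by at least $1$.
Hence for each $n$ there is $c\in M$ with $\rv_n(b)=\rv_n(c)$.
By Fact~\ref{qe}, the type of $a$ over $M$ is thus implied by conditions $\rv_n(P(x))=\rv_n(c)$ with $P\in M[x]$ and $c\in M$.
These are quantifier-free valued field conditions, so they are NIP because algebraically closed valued fields are.
Now Fact~\ref{transfer} applies.

It remains to show that each formula $\varphi(x)$ is equivalent in $K$ to $\psi(x,x',\dots,x^{(r)})$ for some $r$ and some formula $\psi$ of $K^\flat$, since the independence property for $\varphi$ would then give it for $\psi$.
Let $a$ and $b$ be tuples in an elementary extension $L$ of $K$ such that $(a,a',\dots)$ and $(b,b',\dots)$ have the same type in $L^\flat$.
By compactness, it is enough to show that $a$ and $b$ have the same type in $L$.
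Passing to an ultrapower, we get an automorphism $g$ of $L^\flat$ with $g(a^{(i)})=b^{(i)}$ for all $i$.
It identifies the valued differential fields $\Q\langle a\rangle$ and $\Q\langle b\rangle$.
As $g$ preserves each $D_n$, we have $g(x^\dagger)-g(x)^\dagger\in\dot\fm$ for all $x\in L^\x$, so $g$ induces an automorphism of $\rv(L,\dot v)$.
By Lemma~\ref{coarsen} and Proposition~\ref{equiv}(a), the tuples $a$ and $b$ have the same type in $(L,\dot v)$, and hence in $L$ by \eqref{robinson}.
\end{proof}

The next result is a differential version of Greenberg's theorem, obtained by the usual ultrapower method.
For the Frobenius on Witt vectors, see B\'elair \cite{belair}.
The valuation of a tuple means the least valuation of its entries.

\begin{cor}\label{greenberg}
Let $K$ be complete and discrete, with many constants and $\bk$ linearly surjective, and let $P$ be a finite tuple from $\cO\{Y_1,\dots,Y_m\}$.
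There is $N\in\N$ such that for all $n\ges1$ and $y\in\cO^m$ with $v(P(y))\ges Nn$, some $z\in\cO^m$ satisfies $P(z)=0$ and $v(y-z)\ges n$.
\end{cor}
\begin{proof}
Fix $n$, and suppose that no lower bound on $v(P(y))$ guarantees such a $z$.
Then an ultrapower $L$ of $K$ contains $y\in\cO_L^m$ with $P(y)\equiv0\bmod\dot\fm_L$ for which there is no such $z$ in $L$.
The valuation $\dot v$ is trivial on $K$.
Take a maximal differential subfield $M\supseteq K$ of $L$ on which it is trivial.
By Lemma~\ref{residuestep} below, applied to the identity of $(L,\dot v)$, the field $M$ maps onto $\dot L$.
Take $z\in M^m$ with $z\equiv y\bmod\dot\fm_L$.
The entries of $P(z)$ lie in $M\cap\dot\fm_L=\{0\}$, a contradiction.

So for each $n$ there is a least bound $\beta(n)\in\N$ that works.
The function $\beta$ is definable in $K$, hence in $(\Z,+,<)$ by Corollary~\ref{pure}, and therefore it grows at most linearly.
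\end{proof}

\section{Proof of Proposition~\ref{lift}}\label{sec:lift}

The obstructions to lifting are removed by the next lemma.
It combines Baer's criterion with the action of a derivation on K\"ahler differentials, which goes back to Johnson \cite{johnson}.
For a differential field $\bl$, a left $\bl[\partial]$-module is \emph{divisible} if each nonzero operator acts surjectively on it.

\begin{lem}\label{coboundary}
Let $\bk_0\subseteq\bk\subseteq\bl$ be differential fields and $N$ a divisible $\bl[\partial]$-module.
For each $\bk_0$-linear derivation $\delta\colon\bk\to N$, there is a $\bk_0$-linear derivation $\eta\colon\bk\to N$ such that
\[
\delta(b)\ =\ \partial\big(\eta(b)\big)-\eta(b')\qquad\text{for all }b\in\bk.
\]
\end{lem}
\begin{proof}
Division with remainder shows that each left ideal of the domain $\bl[\partial]$ is principal, in any characteristic.
So the divisible module $N$ is injective by Baer's criterion.

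Let $M\coloneqq\bl\otimes_{\bk}\Omega_{\bk/\bk_0}$.
The rule $\partial(\lambda\,db)\coloneqq\lambda'\,db+\lambda\,d(b')$ respects the relations $d(a+b)=da+db$, $d(ab)=a\,db+b\,da$, and $d\bk_0=0$, so it makes $M$ an $\bl[\partial]$-module.
Let $\tilde\delta\colon M\to N$ be the $\bl$-linear map with $\tilde\delta(db)=\delta(b)$.
Make the vector space $M\oplus N$ into an $\bl[\partial]$-module by
\[
\partial(\omega,x)\ \coloneqq\ \big(\partial\omega,\ \partial x+\tilde\delta(\omega)\big).
\]
It contains $N$ as a submodule, so there is an $\bl[\partial]$-linear retraction onto $N$.
This has the form $(\omega,x)\mapsto x+\tilde\eta(\omega)$ with $\tilde\eta\colon M\to N$ linear over $\bl$.
That it commutes with $\partial$ means that $\tilde\delta(\omega)+\tilde\eta(\partial\omega)=\partial\tilde\eta(\omega)$.
Set $\eta(b)\coloneqq\tilde\eta(db)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift}]
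Set $A\coloneqq\cO_F$, $B\coloneqq\cO_K$, $R\coloneqq\cO_L$, $\fm\coloneqq\fm_L$, and $\bl\coloneqq\bk_L$, and identify $\bk_K$ with its image in $\bl$.
We construct compatible differential $A$-algebra homomorphisms $\psi_n\colon B\to R/\fm^n$ for $n\ges1$, starting with the residue map $\psi_1\colon B\to\bk_K\subseteq\bl$.

Suppose that $\psi_n$ is given, and set $N\coloneqq\fm^n/\fm^{n+1}$.
This is an $\bl[\partial]$-module.
If $\varpi$ is a uniformizer of $L$ and $c$ is the residue of $n\varpi^\dagger$, then the basis $\varpi^n$ identifies $N$ with $\bl$, with $\partial$ acting as $\partial+c$.
Since $\partial\mapsto\partial+c$ defines an automorphism of $\bl[\partial]$ and $\bl$ is linearly surjective, $N$ is divisible.

By admissibility and Fact~\ref{smooth}, $\psi_n$ lifts to an $A$-algebra homomorphism $\theta\colon B\to R/\fm^{n+1}$.
Set
\[
\delta(b)\ \coloneqq\ \theta(b)'-\theta(b')\qquad(b\in B).
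\]
As $\psi_n$ is differential, $\delta$ takes values in $N$.
It is additive, vanishes on $A$, and satisfies $\delta(ab)=\theta(a)\delta(b)+\theta(b)\delta(a)$.
For a uniformizer $\pi\in A$ of $K$, this gives $\delta(\pi b)=\pi\delta(b)=0$.
So $\delta$ induces a $\bk_F$-linear derivation $\bk_K\to N$.
Take $\eta$ as in Lemma~\ref{coboundary} and define
\[
\psi_{n+1}(b)\ \coloneqq\ \theta(b)-\eta(\bar b).
\]
Since $N^2=0$, this is an $A$-algebra homomorphism lifting $\psi_n$.
It is differential, because
\[
\psi_{n+1}(b)'-\psi_{n+1}(b')\ =\ \delta(b)-\partial\big(\eta(\bar b)\big)+\eta(\bar b')\ =\ 0.
\]

As $R$ is complete, the $\psi_n$ yield a differential $A$-algebra homomorphism $\psi\colon B\to R$.
It fixes $\pi$ and sends units to units, so it is injective and extends to the desired embedding $K\to L$.
\end{proof}

\section{Proof of Proposition~\ref{equiv}}\label{sec:equiv}

\subsection{Equicharacteristic zero}

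\begin{ass}
In this subsection, $K_1$ and $K_2$ are d-henselian of residue characteristic $0$, and $h\colon\rv K_1\to\rv K_2$ is an isomorphism.
\end{ass}

Call an isomorphism $f\colon F_1\to F_2$ between differential subfields $F_i\subseteq K_i$ \emph{good} if $\rv f(a)=h(\rv a)$ for all $a\in F_1^\x$.
Good maps preserve the valuation.
The argument below follows \cite[Chapter~8]{adh} and \cite[\S2]{hakobyan}.

\begin{lem}\label{residuestep}
Let $f\colon F_1\to F_2$ be good and $\alpha\in\bk_1$.
There is a lift $a\in\cO_1$ of $\alpha$ such that $F_1\langle a\rangle$ has value group $\Gamma_{F_1}$ and $f$ extends to a good map on $F_1\langle a\rangle$.
\end{lem}
\begin{proof}
Write each nonzero $Q\in F_1\{Y\}$ as $cQ^*$ with $c\in F_1^\x$ and $v(Q^*)=0$.
For any lift $a$ of $\alpha$,
\begin{equation}\label{rvformula}
\overline{Q^*}(\alpha)\neq0\quad\Longrightarrow\quad Q(a)\neq0\ \text{ and }\ \rv Q(a)=\rv(c)\,\overline{Q^*}(\alpha),
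\end{equation}
and likewise over $F_2$ for any lift $b$ of $h(\alpha)$.
If $\alpha,\alpha',\dots$ are algebraically independent over $\bk_{F_1}$, then \eqref{rvformula} applies to all $Q$, so any such $a$ and $b$ give a good extension with $a\mapsto b$.

Otherwise, take $r$ least such that $\alpha^{(r)}$ is algebraic over $\bk_{F_1}(\alpha,\dots,\alpha^{(r-1)})$, say of degree $m$.
Clearing denominators in its minimum polynomial and lifting coefficients gives $P\in\cO_{F_1}[Y,\dots,Y^{(r)}]$ of degree $m$ in $Y^{(r)}$ with $\bar P(\alpha)=0$ and $(\partial\bar P/\partial Y^{(r)})(\alpha)\neq0$.
Applying (DH2) to translates of $P$ and $f(P)$, we choose the lifts so that $P(a)=0$ and $f(P)(b)=0$.
Now \eqref{rvformula} applies to all nonzero $Q$ of order at most $r$ and degree less than $m$ in $Y^{(r)}$.
Hence $a,\dots,a^{(r-1)}$ are algebraically independent over $F_1$, the element $a^{(r)}$ has degree $m$ over the field they generate, and each nonzero element of $F_1(a,\dots,a^{(r)})$ is a quotient of such values $Q(a)$.
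Differentiating $P(a)=0$ expresses $a^{(r+1)}$ in this field, which is therefore $F_1\langle a\rangle$.
The same holds for $b$, so $a\mapsto b$ again gives a good extension.
In both cases, \eqref{rvformula} shows that the value group is unchanged.
\end{proof}

\begin{lem}\label{valuestep}
Let $f\colon F_1\to F_2$ be good and $x\in\RV_1$.
Then $f$ extends to a good map whose domain has cardinality $|F_1|$ and contains an element with leading term $x$.
\end{lem}
\begin{proof}
Suppose first that $n\,vx\notin\Gamma_{F_1}$ for all $n\ges1$.
By Lemma~\ref{residuestep}, we may assume that $x^\dagger=\bar c$ with $c\in\cO_{F_1}$.
By \eqref{logder}, there are $a\in K_1$ and $b\in K_2$ with
\[
\rv a=x,\qquad a^\dagger=c,\qquad\rv b=h(x),\qquad b^\dagger=f(c).
\]
The nonzero terms of a polynomial in $a$ over $F_1$ have distinct valuations, and likewise for $b$ over $F_2$.
So $a\mapsto b$ extends $f$ to a good map $F_1(a)\to F_2(b)$.

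Otherwise, take $n\ges1$ least with $n\,vx\in\Gamma_{F_1}$.
By Lemma~\ref{residuestep}, we may assume that $x^n=\rv c$ with $c\in F_1^\x$.
Hensel's Lemma gives $a$ and $b$ with $\rv a=x$, $a^n=c$, $\rv b=h(x)$, and $b^n=f(c)$.
We conclude as before, using polynomials of degree less than $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{equiv}(a)]
Let $\kappa>|F|$ be a strong limit cardinal of uncountable cofinality.
Regarding $(K_1,K_2,h)$ as a single structure, we may assume that it is $\kappa$-saturated.
We claim that the good maps with domain of cardinality less than $\kappa$ form a back-and-forth system.

Let $f\colon F_1\to F_2$ be such a map and $a\in K_1$.
By repeated use of the last two lemmas, extend $f$ to a good map on the union of a chain $F_1=F^0\subseteq F^1\subseteq\cdots$ of fields of cardinality $|F_1|$ with the following properties: the leading terms of $F^{j+1}$ include those of $F^j\langle a\rangle$, and the residue field of $F^{j+1}$ solves all nontrivial linear differential equations over that of $F^j$.
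Replacing $F_1$ by this union, we have that $\bk_{F_1}$ is linearly surjective and $F_1\langle a\rangle$ is an immediate extension of $F_1$.

If $\Gamma_{F_1}=\{0\}$, then $a\in F_1$.
Otherwise, Fact~\ref{sph} gives spherically complete immediate extensions $F_1^\bullet\subseteq K_1$ of $F_1\langle a\rangle$ and $F_2^\bullet\subseteq K_2$ of $F_2$, together with an isomorphism $F_1^\bullet\to F_2^\bullet$ extending $f$.
This map is good because the extensions are immediate, and $|F_1^\bullet|\les2^{|F_1|}<\kappa$.
The claim follows by symmetry.

Thus these maps are elementary.
By Lemma~\ref{valuestep}, any finitely many elements of $\RV_1$ are leading terms of elements in the domain of such a map extending $\operatorname{id}_F$.
Hence $\operatorname{id}_F\cup\,h$ is elementary.
\end{proof}

\subsection{Mixed characteristic}

\begin{proof}[Proof of Proposition~\ref{equiv}(b)]
We may assume that $(K_1,K_2,h)$ is $\aleph_1$-saturated, so the cores $E_i\coloneqq\dot K_i$ are complete.
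The core $\dot F$ is admissible in both.
Proposition~\ref{lift} gives an embedding $g\colon E_1\to E_2$ over $\dot F$ that induces $h$ on $\bk_1$.
Its image is complete, contains a uniformizer of $E_2$, and has residue field $\bk_2$, so $g$ is an isomorphism.

We now extend $g$ to an isomorphism $\rv(K_1,\dot v)\to\rv(K_2,\dot v)$.
Set $H_i\coloneqq K_i^\x/(1+\dot\fm_i)$, and define $H_F$ likewise.
The group $H_i$ contains $E_i^\x$ and $H_F$.
It carries the logarithmic derivative $\dagger\colon H_i\to\cO_{E_i}$ and a natural surjection $\rho\colon H_i\to\RV_i$ with kernel $1+\fm_{E_i}$.
Consider the group
\[
Q\ \coloneqq\ \{(x,c)\in\RV_2\x\,\cO_{E_2}: x^\dagger=\bar c\}.
\]
Since $E_2$ is d-henselian, \eqref{logder} shows that $(\rho,\dagger)\colon H_2\to Q$ is surjective.
Its kernel $U$ is the group of constants in $1+\fm_{E_2}$.
As $g$ induces $h$ on $\bk_1$, we have a homomorphism
\[
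\varphi\colon H_1\to Q,\qquad\varphi(y)\ \coloneqq\ \big(h(\rho y),\ g(y^\dagger)\big).
\]

Let $S\coloneqq E_1^\x H_F\subseteq H_1$.
Because $F$ contains a uniformizer, $S=\cO_{E_1}^\x H_F$, and so $H_1/S\cong\Gamma_1/\Gamma_F$ is torsion-free.
The maps $g$ on $E_1^\x$ and the identity on $H_F$ agree on the intersection $\dot F^\x$, so they define a homomorphism $\psi\colon S\to H_2$.
Checking on $\cO_{E_1}^\x$ and on $H_F$ shows that $\psi$ lifts $\varphi|_S$.

For $n\ges1$, set $U_n\coloneqq U\cap(1+\fm_{E_2}^n)$.
Then $H_2/U_1\cong Q$, and $U_n/U_{n+1}$ is killed by $p$, hence pure-injective.
Repeated use of Lemma~\ref{groups} gives compatible lifts $H_1\to H_2/U_n$ of $\varphi$, each agreeing with $\psi$ on $S$.
The group $U$ is closed in the complete field $E_2$, so $H_2=\varprojlim H_2/U_n$.
We thus obtain a homomorphism $\dot h\colon H_1\to H_2$ extending $\psi$ such that, for all $y\in H_1$,
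\[
\rho\big(\dot h(y)\big)\ =\ h(\rho y)\qquad\text{and}\qquad\dot h(y)^\dagger\ =\ g(y^\dagger).
\]
It restricts to $g$ on $E_1^\x$ and induces the isomorphism $\Gamma_1/\Z\to\Gamma_2/\Z$ of ordered groups given by $h$, so it is bijective.
Therefore $\dot h$ defines an isomorphism $\rv(K_1,\dot v)\to\rv(K_2,\dot v)$ over $\rv(F,\dot v)$.

By Lemma~\ref{coarsen} and part (a), the map $\operatorname{id}_F\cup\,\dot h$ is elementary from $(K_1,\dot v)$ to $(K_2,\dot v)$.
The formula \eqref{robinson} defines $\cO_i$ in both fields, so $\rv K_i$ and $\rho$ are interpreted in $(K_i,\dot v)$ by the same formulas for $i=1,2$.
Since $\dot h$ induces $h$, we conclude that $\operatorname{id}_F\cup\,h$ is elementary.
\end{proof}

\end{document}
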